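\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf The anticipating It\^o formula for L\'evy processes\\[2mm]
under optimal regularity in the future}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

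\begin{abstract}
We determine how many Malliavin derivatives ``in the future sense'' are needed in the change of variable formula for Skorohod integrals driven by a L\'evy process. With any number $\alpha>1$ of them, the indefinite integral satisfies Doob's inequality, has c\`adl\`ag paths, and obeys the It\^o formula, written with a forward integral, for every $C^2$ function. With two of them, and for functions with bounded Hessian, the forward integral is a Skorohod integral plus a trace term. Both thresholds are exact, and we locate them among all monotone weights. We assume no derivative in the past, no boundedness or path regularity of the integrand, and no moment of the L\'evy measure. The formula of Al\`os, Le\'on and Vives \cite{ALV} is a particular case.
\end{abstract}

\section{Introduction}

Most applications of a stochastic integral rest on a change of variable formula, and much work has been devoted to such formulas for integrands that are not adapted. On the Wiener space, Nualart and Pardoux \cite{NP} proved one for Skorohod integrals of twice differentiable processes. An adapted process need not be differentiable, so that result does not contain the classical one. Al\`os and Nualart \cite{AN} therefore introduced a space $\LL_F$ in which $D_rD_{r'}u_s$ has to exist only for $r\vee r'\ge s$. They obtained continuity of the paths and a maximal inequality under additional integrability conditions (see \cite{AN1,AN}).

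For processes with jumps, Di Nunno et al.\ \cite{DMOP} treat the pure jump case by means of forward integrals in the spirit of Russo and Vallois \cite{RV}. Peccati and Tudor \cite{PT} and Es-Sebaiy and Tudor \cite{ET}, following \cite{Tu}, rewrite the Skorohod integral of a regular process as an It\^o integral in a filtration that depends on the terminal time. More recently, Trauthwein \cite{Tr} has given a formula for Poisson integrals of integrable anticipating fields.

The closest work to ours is that of Al\`os, Le\'on and Vives \cite{ALV} (Theorem 3.1), where a Brownian part and jumps of infinite variation are both allowed. There the L\'evy measure has a second moment, the integrands belong to $\LL_F$, the coefficients satisfy almost sure bounds, and the Brownian integral is assumed to have continuous paths.

Our purpose is to find the regularity that the formula really requires. We split an integrand $u$ into pieces $u_k$, according to the number $k$ of arguments of its chaos expansion that lie in the future. For a nondecreasing sequence $w$, the space $\LL^w$ is given by $\sum_kw_k\|u_k\|^2<\infty$. The choice $w_k=(k+1)^\alpha$ means $\alpha$ derivatives, \emph{all} of them in the future; for $\alpha=2$ this space contains $\LL_F$, in general strictly. We prove the following.
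\begin{itemize}
\item If $\sum_k1/w_k<\infty$, the indefinite integral of any $u\in\LL^w$ satisfies Doob's inequality and has c\`adl\`ag paths. The It\^o formula holds in forward form for all $C^2$ functions, with an arbitrary initial value and an arbitrary finite variation part (Theorem \ref{T1}). If $\sum_k1/w_k=\infty$, the Skorohod integral is not even defined on all of $\LL^w$.
\item If $w_k=(k+1)^2$, the formula holds in Skorohod form for all functions with bounded Hessian (Theorem \ref{T2} and Corollary \ref{C1}). This contains the theorem of \cite{ALV}. Unless the driving process is compound Poisson with drift, this form fails on every strictly larger space $\LL^w$, already for a function in $C_b^\infty$ (Theorem \ref{T4}).
\end{itemize}
Since the coefficients are no longer bounded, the Skorohod term is understood as an integrable, rather than square integrable, random variable.

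The main step is Proposition \ref{Pmax}, where the indefinite Skorohod integral is written as an average of conditional expectations of martingales. We split the noise into two independent parts, one of which is known from the start while the other is revealed in time. The splitting is the one behind Mehler's formula, and the use of an auxiliary noise to estimate the divergence goes back at least to Pisier \cite{Pi}. The passage from quadratic variation to the It\^o formula is F\"ollmer's argument \cite{Fo}, and the treatment of the Riemann sums by duality follows \cite{NP,AN}.

Section 2 contains the framework and the study of the indefinite integral. The It\^o formula is proved in Section 3, and Section 4 shows that its hypotheses are optimal.

\section{Preliminaries}

Let $X$ be a L\'evy process on $[0,T]$ with Brownian part $\sigma W$, $\sigma\ge0$, L\'evy measure $\nu$ and jump measure $J$, and put $d\widetilde J=dJ-ds\,d\nu$. The $\sigma$-algebra $\cF$ is generated by $X$, and all $\sigma$-algebras are completed.

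Set $S=[-1,1]$. When $\int x^2d\nu<\infty$, everything below also holds for $S=\R$, which is the setting of \cite{ALV}. Jumps with size outside $S$ are called \emph{large}. They generate a $\sigma$-algebra $\cG$, and we use the filtration $\cF_t=\cG\vee\sigma(X_s:s\le t)$. Points of $Z=(0,T]\times S$ are written $z=(s,x)$, and $1_{(a,b]}$ refers to the variable $s$.

\subsection{Multiple integrals and kernels}

On $Z$ we consider the finite measure and the random measure
\[
d\mu=ds\,\bigl(\sigma^2\delta_0(dx)+x^2\nu(dx)\bigr),\qquad
M(C)=\sigma\int_0^T1_C(s,0)\,dW_s+\int_Cx\,d\widetilde J .
\]
By It\^o's theorem \cite{Ito} and the independence of $M$ and $\cG$, each $G\in L^2(\Omega)$ is an orthogonal sum $\sum_nI_n(g_n)$ of multiple integrals with respect to $M$, where the $g_n$ are symmetric $\cG$-measurable random functions.

We write this expansion in Guichardet's notation (see, for instance, \cite{AL}). Let $\Gamma$ be the set of finite subsets $\gamma$ of $Z$ whose points have distinct times. It carries the measure $d\gamma$ given by $\mu^{\otimes n}/n!$ on $\{|\gamma|=n\}$. The \emph{kernel} of $G$ is the function $\widehat G$ equal to $n!g_n$ on $\{|\gamma|=n\}$. With $\|f\|^2=E\int_\Gamma f^2d\gamma$, we have $EG^2=\|\widehat G\|^2$. By symmetry, for $f\ge0$,
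\begin{equation}\label{sumint}
\int_Z\int_\Gamma f(z,\gamma)\,d\gamma\,d\mu(z)=\int_\Gamma\sum_{z\in\gamma}f(z,\gamma\setminus\{z\})\,d\gamma .
\end{equation}

We always list the points $z_k=(s_k,x_k)$ of $\gamma$ \emph{backwards in time}, $s_0>s_1>\cdots$. The \emph{components} of a field $u\in L^2(P\otimes\mu)$ are
\[
u_k(\gamma)=\widehat{u(z_k)}(\gamma\setminus\{z_k\})\quad\text{if }k<|\gamma|,\qquad u_k(\gamma)=0\quad\text{otherwise}.
\]
Thus $u_k$ collects the terms of the expansion of $u(s,x)$ that have exactly $k$ arguments later than $s$. A related splitting was used by Duc and Nualart \cite{DN}. By (\ref{sumint}), $E\int u^2d\mu=\sum_k\|u_k\|^2$. Conversely, every sequence $(u_k)$ with $u_k=0$ on $\{|\gamma|\le k\}$ and $\sum_k\|u_k\|^2<\infty$ comes from a field.

\subsection{The annihilation and creation operators}

In this notation the annihilation operator $D$ and its adjoint $\delta$, the Skorohod integral, are
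\[
(DG)_k=\widehat G\,1_{\{|\gamma|>k\}},\qquad \widehat{\delta(u)}=\sum_{k\ge0}u_k .
\]
Their domains $\DD^{1,2}$ and $\Dom\delta$ consist of the elements for which the result is square integrable. The first formula also defines $1_{(a,b]}DG$ whenever $\sum_k\|\widehat G1_{\{a<s_k\le b\}}\|^2<\infty$.

We use the following description of $D$ (see \cite{SUV}, and Lemma 2.1 and Corollary 2.3 in \cite{ALV}), the large jumps being kept fixed. One has $D_{s,0}G=\sigma^{-1}D^W_sG$, where $D^W$ is the derivative with respect to $W$. For $x\ne0$, $xD_zG$ is the increment of $G$ when the atom $z$ is added to $J$. A variable $G\in L^2(\Omega)$ belongs to $\DD^{1,2}$ if and only if the field so defined exists and lies in $L^2(P\otimes\mu)$.

Let $\cT$ be the set of $H\in\DD^{1,2}$ such that $H$ and $DH$ are bounded. Since $|xD_zH|\le2\|H\|_\infty$, the field $(1+|x|)DH$ is bounded too. For $\phi\in C^1(\R^d)$ with bounded gradient, put
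\[
\Lambda_x\phi(y,h)=\int_0^1\nabla\phi(y+\theta xh)\cdot h\,d\theta=
\begin{cases}\nabla\phi(y)\cdot h,&x=0,\\ \bigl(\phi(y+xh)-\phi(y)\bigr)/x,&x\ne0.\end{cases}
\]
The description of $D$ shows that, for $G\in(\DD^{1,2})^d$ and $H\in\cT$, we have $\phi(G)H\in\DD^{1,2}$ and
\begin{equation}\label{chain}
D(\phi(G)H)=\phi(G+xDG)\,DH+H\,\Lambda_x\phi(G,DG).
\end{equation}

A \emph{rectangle} is a set $(a,b]\times B\subset Z$ with $B$ Borel. The products
\begin{equation}\label{prod}
G=G_0M(C_1)\cdots M(C_n),
\end{equation}
with $G_0$ bounded and $\cG$-measurable and $C_1,\dots,C_n$ disjoint rectangles, are total in $\DD^{1,2}$. Replacing $M(C_i)$ by $N\arctan(M(C_i)/N)$ and letting $N\to\infty$, we see that $\cT$ is dense in $\DD^{1,2}$.

Let $g$ be a field with $g/(1+|x|)\in L^1(P\otimes\mu)$. We write $g\in\Dom_1\delta$ if there is $\delta(g)\in L^1(\Omega)$ such that
\begin{equation}\label{dual}
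E[H\delta(g)]=E\int_Zg\,DH\,d\mu\qquad\text{for all }H\in\cT .
\end{equation}
This determines $\delta(g)$, because $\cT$ contains $G_0\cos I_1(h)$ and $G_0\sin I_1(h)$ for all bounded deterministic $h$. The definition extends the previous one. If $g$ and $\delta(g)$ are square integrable, then $g\in\Dom\delta$ by the density of $\cT$.

The next lemma is a version of Proposition 2.5 in \cite{ALV}.

\begin{lemma}\label{Lprod}
Let $G\in L^2(\Omega;\R^d)$ satisfy $1_{(a,b]}DG\in L^2(P\otimes\mu)$, let $v\in\Dom\delta$ vanish outside $(a,b]\times S$, and let $\phi\in C^1(\R^d)$ have bounded gradient. Then $\phi(G+xDG)v\in\Dom_1\delta$ and
\[
\phi(G)\delta(v)=\delta\bigl(\phi(G+xDG)v\bigr)+\int_Zv\,\Lambda_x\phi(G,DG)\,d\mu .
\]
\end{lemma}
\begin{proof}
Let $G_n$ be the sum of the first $n$ chaoses of $G$, and let $H\in\cT$. By (\ref{chain}),
\[
E[H\phi(G_n)\delta(v)]=E\int_Zv\,\phi(G_n+xDG_n)DH\,d\mu+E\Bigl[H\int_Zv\,\Lambda_x\phi(G_n,DG_n)\,d\mu\Bigr].
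\]
We have $G_n\to G$ and $1_{(a,b]}DG_n\to1_{(a,b]}DG$ in $L^2$. Moreover $\phi$ is Lipschitz, $(1+|x|)DH$ is bounded, and $\Lambda_x\phi(y,h)$ is continuous and bounded by $C|h|$. So we can pass to the limit in the three terms.
\end{proof}

\subsection{Sobolev spaces}

A \emph{weight} is a nondecreasing sequence $w=(w_k)_{k\ge0}$ of positive numbers. We set
\[
\|u\|_w^2=\sum_{k\ge0}w_k\|u_k\|^2,\qquad \LL^w=\{u:\|u\|_w<\infty\},\qquad c(w)=\sum_{k\ge0}\frac1{w_k},
\]
and we write $\LL^{\alpha,2,f}$ for $\LL^w$ when $w_k=(k+1)^\alpha$. From (\ref{sumint}),
\begin{align*}
E\int_{\{s'>s\}}(D_{z'}u(z))^2d\mu^{\otimes2}&=\sum_kk\|u_k\|^2,\\
E\int_{\{s'\wedge s''>s\}}(D_{z''}D_{z'}u(z))^2d\mu^{\otimes3}&=\sum_kk(k-1)\|u_k\|^2 .
\end{align*}
The norm of $\LL_F$ in \cite{AN,ALV} involves the larger region $\{s'\vee s''\ge s\}$, so $\LL_F\subset\LL^{2,2,f}$. Square integrable predictable fields have $u_k=0$ for $k\ge1$, and hence belong to every $\LL^w$. For $\sigma>0$, the field ${\rm sgn}(W_s)(W_T-W_s)1_{\{x=0\}}$ also belongs to every $\LL^w$, since only $u_1$ is nonzero. It is not in $\LL_F$, because ${\rm sgn}(W_s)\notin\DD^{1,2}$.

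If $c(w)<\infty$, the Cauchy--Schwarz inequality gives $\LL^w\subset\Dom\delta$ and
\begin{equation}\label{CS}
E\,\delta(u)^2\le\Bigl\|\sum_k|u_k|\Bigr\|^2\le c(w)\|u\|_w^2 .
\end{equation}
The indefinite integral $V_t(u)=\delta(u1_{(0,t]})$ has kernel $\sum_ku_k1_{\{s_k\le t\}}$.

An \emph{elementary field} is a linear combination of fields $G1_C$, where $G$ is as in (\ref{prod}) and $C$ is a rectangle disjoint from $C_1,\dots,C_n$. For such a field,
\begin{equation}\label{elem}
V_t(G1_C)=G\,M\bigl(C\cap((0,t]\times S)\bigr).
\end{equation}
Elementary fields are dense in $\LL^w$. Indeed, we may first truncate the chaos expansion. On finitely many chaoses $\|\cdot\|_w$ is equivalent to the $L^2$ norm, and indicators of products of disjoint rectangles are total in $L^2(\mu^{\otimes n})$.

The space $L^2(\Omega)$ is the tensor product of $L^2(\cF_s)$ and the $L^2$ space generated by $M$ after time $s$, and kernels factor accordingly. Hence an operation that involves only the points later than $s$ commutes with multiplication by bounded $\cF_s$-measurable variables. In particular,
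\begin{equation}\label{adapt}
\|hu\|_w^2=E\int_Zh_s^2\,\widetilde u(z)^2d\mu(z),\qquad \delta(Hv)=H\delta(v).
\end{equation}
In the first identity, $h$ is a bounded predictable process and $\widetilde u$ has components $\sqrt{w_k}\,u_k$. In the second, $H$ is bounded and $\cF_a$-measurable, and $v\in\Dom\delta$ vanishes up to time $a$.

Let $\pi=\{0=t_0<\dots<t_m=T\}$ be a deterministic partition with mesh $|\pi|$, and put $\pi(s)=t_j$ for $s\in(t_j,t_{j+1}]$. A process $Y$ with $Y_t\in L^2(\Omega)$ for all $t$ \emph{has a trace} $D^-Y$ if the fields
\[
D^\pi Y(s,x)=D_{s,x}Y_{\pi(s)}
\]
are square integrable and converge to $D^-Y$ in $L^2(P\otimes\mu)$ as $|\pi|\to0$.

\begin{lemma}\label{Ltrace}
Each of the following processes has a trace.
\begin{itemize}
\item[i)] $V(u)$, for $u\in\LL^{2,2,f}$. The components of its trace are $\sum_{l>k}u_l$.
\item[ii)] $\int_0^ta_rdr$, provided that
\begin{equation}\label{drift}
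E\int_0^T\Bigl(|a_r|^2+\int_{(r,T]\times S}|D_za_r|^2d\mu(z)\Bigr)dr<\infty .
\end{equation}
Its trace is $\int_0^sD_za_r\,dr$.
\item[iii)] $\xi1_{\{\tau\le t\}}$, for $\xi\in\DD^{1,2}$ and a $\cG$-measurable $\tau\in[0,\infty]$. Its trace is $1_{\{\tau<s\}}D_z\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
In i), since $\pi(s_k)<s_k$, we have $(D^\pi V)_k=\sum_{l>k}u_l1_{\{s_l\le\pi(s_k)\}}$. For fixed $\gamma$ this equals $\sum_{l>k}u_l$ once the mesh is small enough, and it is always bounded by $\sum_{l\ge k}|u_l|$. The dual form of Hardy's inequality reads
\[
\sum_{k\ge0}\Bigl(\sum_{l\ge k}|u_l|\Bigr)^2\le4\sum_{l\ge0}(l+1)^2u_l^2 ,
\]
so dominated convergence applies. In ii), the error is $\int_{\pi(s)}^sD_za_rdr$, whose square is at most $|\pi|\int_0^s|D_za_r|^2dr$. In iii), the approximating field is $1_{\{\tau\le\pi(s)\}}D_z\xi$, and we use dominated convergence again.
\end{proof}

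\subsection{The indefinite integral}

\begin{proposition}\label{Pmax}
Let $c(w)<\infty$ and $u\in\LL^w$. Then $V(u)$ has a c\`adl\`ag version, and
\begin{equation}\label{doob}
E\sup_{t\le T}V_t(u)^2\le4e\,c(w)\,\|u\|_w^2 .
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{elem}) and density, it is enough to prove (\ref{doob}) for elementary $u$, with $t$ restricted to a finite set.

\step1 Fix $r\in[0,1)$. Let $v$ be a square integrable field with finitely many nonzero components, and let $V^r_t$ be the variable with kernel $\sum_k(1-r)r^kv_k1_{\{s_k\le t\}}$. We claim that
\begin{equation}\label{geom}
E\max_t(V^r_t)^2\le4\sum_k(1-r)r^k\|v_k\|^2 .
\end{equation}
The claim depends only on the joint law of $M$ and the large jumps. So we may assume that $M=M'+M''$, where $M'$ and $M''$ are constructed like $M$ from $(r\sigma^2,r\nu)$ and $((1-r)\sigma^2,(1-r)\nu)$, and $M'$, $M''$, $\cG$ are independent.

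Square integrable functionals of $M'$, $M''$ and the large jumps have a chaos expansion in the pair $(M',M'')$, whose control measures are $r\mu$ and $(1-r)\mu$. Their kernels are functions of a set $\gamma\in\Gamma$ in which each point is coloured white (for $M'$) or black (for $M''$). The squared norm is computed by averaging over independent colours, black having probability $1-r$, and then integrating with respect to $dP\,d\gamma$. We need two facts about these kernels.
\begin{itemize}
\item[a)] An $\cF$-measurable variable keeps its kernel, which does not depend on the colours. For the products (\ref{prod}) this is seen by expanding $\prod_i(M'(C_i)+M''(C_i))$, and the general case follows by density. Hence the orthogonal projection $E[\,\cdot\,|\cF]$ averages the kernel over the colours.
\item[b)] Let $\mathcal H_t$ be generated by $\cG$, the whole of $M'$, and $M''$ up to time $t$. Then $E[\,\cdot\,|\mathcal H_t]$ multiplies the kernel by the indicator that there is no black point after $t$. This is the usual rule for conditioning multiple integrals.
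\end{itemize}
Let $\kappa$ be the index of the latest black point of $\gamma$. For $k<|\gamma|$, the event $\{\kappa=k\}$ has probability $(1-r)r^k$. Let $R$ be the variable whose kernel is $v_\kappa(\gamma)$, and zero if there is no black point. Then
\[
ER^2=\sum_k(1-r)r^k\|v_k\|^2 .
\]
By b), the martingale $R_t=E[R|\mathcal H_t]$ has kernel $v_\kappa1_{\{s_\kappa\le t\}}$. By a), it follows that
\[
V^r_t=E[R_t\,|\,\cF].
\]
Thus $\max_t|V_t^r|\le E[\max_t|R_t|\,|\cF]$, and Doob's inequality gives (\ref{geom}).

\step2 Now we average over $r$. For $n\ge0$ set
\[
r_n=\frac n{n+1},\qquad\beta_n=\frac{n+1}{c(w)}\Bigl(\frac1{w_n}-\frac1{w_{n+1}}\Bigr),\qquad p_k=\sum_n\beta_n(1-r_n)r_n^k ,
\]
with $0^0=1$. Then $\beta_n\ge0$ and $\sum_n\beta_n=1$. Since $r_n^k\ge e^{-1}$ for $n\ge k$, we have $p_k\ge(e\,c(w)w_k)^{-1}$. Take $v_k=u_k/p_k$. Comparing kernels, we get $V_t(u)=\sum_n\beta_nV_t^{r_n}$. By convexity and (\ref{geom}),
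\[
E\max_tV_t(u)^2\le4\sum_kp_k\|v_k\|^2=4\sum_k\frac{\|u_k\|^2}{p_k}\le4e\,c(w)\|u\|_w^2 ,
\]
as required.
\end{proof}

From now on $V(u)$ denotes the c\`adl\`ag version. For an atom $z$ of $J$, let $u^\flat(z)$ be $u(z)$ evaluated after that atom has been removed from $J$. The Mecke equation (\cite{LP}, Chapter 4) states that, for every field $f\ge0$,
\begin{equation}\label{mecke}
E\int_Zf^\flat\,dJ=E\int_Zf\,ds\,d\nu .
\end{equation}
In particular, $u^\flat$ does not depend on the version of $u$. For an $\R^d$-valued process $Y$ we write $\Delta_j^tY=Y_{t_{j+1}\wedge t}-Y_{t_j\wedge t}$ and $Q_t^\pi(Y)=\sum_j(\Delta^t_jY)^{\otimes2}$. The last part of the next result has a Wiener space predecessor in \cite{NT}.

\begin{proposition}\label{Ppath}
Let $c(w)<\infty$, $u\in(\LL^w)^d$ and $V=V(u)$.
\begin{itemize}
\item[i)] $V$ jumps only at the atoms $(s,x)\in Z$ of $J$, and there $\Delta V_s=xu^\flat(s,x)$. In particular, the Brownian part $V(u1_{\{x=0\}})$ is continuous.
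\item[ii)] The jump part is a pathwise integral. Namely, uniformly in $t$, in $L^2(\Omega)$,
\[
V_t(u1_{\{x\ne0\}})=\lim_{\varepsilon\downarrow0}\int_Z1_{(0,t]}1_{\{|x|>\varepsilon\}}\,x\,\bigl(u^\flat dJ-u\,ds\,d\nu\bigr).
\]
\item[iii)] As $|\pi|\to0$, $Q_t^\pi(V)$ converges uniformly in $t$, in probability, to
\[
[V]_t=\sigma^2\int_0^tu(s,0)^{\otimes2}ds+\sum_{s\le t}(\Delta V_s)^{\otimes2}.
\]
Moreover $Q^\pi_T(V)\to[V]_T$ in $L^1(\Omega)$.
\item[iv)] For every stopping time $\tau\le T$, we have $V_t(u1_{(0,\tau]})=V_{t\wedge\tau}$.
\end{itemize}
\end{proposition}
\begin{proof}
By polarization we may take $d=1$.

i) For elementary fields this follows from (\ref{elem}), since $G$ does not change when an atom in $C$ is removed. In general, by (\ref{doob}) and (\ref{mecke}), there are elementary fields $u^n$ such that, almost surely, $V(u^n)\to V$ uniformly and $\int_Z x^2((u^n-u)^\flat)^2dJ\to0$.

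ii) The integral on the right equals $V_t(u1_{\{|x|>\varepsilon\}})$. This is (\ref{elem}) for elementary fields, and both sides are continuous from $\LL^w$ to $L^1(\Omega)$, by (\ref{CS}), (\ref{mecke}) and $\nu(|x|>\varepsilon)<\infty$. It remains to apply (\ref{doob}) to $u1_{\{0<|x|\le\varepsilon\}}$.

iii) For elementary $u$, the process $V$ is a finite sum of square integrable martingales, each multiplied by a random constant. The first assertion is then the classical approximation of the brackets of these martingales (\cite{Pr}, Theorem II.23). Next, $Q_t^\pi(V(u))^{1/2}$ and $[V(u)]_t^{1/2}$ are seminorms in $u$. By (\ref{CS}), applied on each interval of $\pi$, and by (\ref{doob}),
\[
E\sup_tQ_t^\pi(V)\le EQ_T^\pi(V)+4E\sup_tV_t^2\le(1+16e)c(w)\|u\|_w^2 .
\]
By i) and (\ref{mecke}), $E[V]_T=\sum_k\|u_k\|^2\le\|u\|_w^2/w_0$. So the first assertion extends by density. Finally,
\[
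EQ_T^\pi(V)=E\int_\Gamma\sum_j\Bigl(\sum_ku_k1_{\{t_j<s_k\le t_{j+1}\}}\Bigr)^2d\gamma\longrightarrow\sum_k\|u_k\|^2=E[V]_T ,
\]
because fine partitions separate the points of $\gamma$ and the integrand is at most $(\sum_k|u_k|)^2$. Scheff\'e's lemma gives the convergence in $L^1(\Omega)$.

iv) If $\tau$ takes finitely many values, write $u1_{(\tau,T]}=\sum_a1_{\{\tau=a\}}u1_{(a,T]}$ and use the second identity in (\ref{adapt}). In general, choose such stopping times $\tau_n\downarrow\tau$. The first identity in (\ref{adapt}) gives $\|u1_{(\tau,\tau_n]}\|_w\to0$, and we conclude by (\ref{doob}) and right continuity.
\end{proof}

We write $u\in\LL^w_{\rm loc}$ if $u1_{(0,\tau_n]}\in\LL^w$ for some increasing stopping times $\tau_n\le T$ with $P(\tau_n=T)\to1$. When $c(w)<\infty$, part iv) allows us to define $V(u)=V(u1_{(0,\tau_n]})$ on $\{\tau_n=T\}$. This class contains every predictable $u$ with $\int u^2d\mu<\infty$ almost surely.

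\section{The It\^o formula}

In this section we consider the $\R^d$-valued process
\[
Y_t=A_t+V_t,\qquad V=V(u),\quad u=(u^1,\dots,u^d),
\]
and we sum over the repeated indices $i,l\in\{1,\dots,d\}$. Our hypotheses are the following.
\begin{itemize}
\item[(A1)] The paths of $A$ are c\`adl\`ag and have finite total variation $\|A\|_{\rm var}$. The initial value $A_0=Y_0$ is arbitrary, and $A$ need not be adapted.
\item[(A2)] $u^i\in\LL^w_{\rm loc}$ for a weight with $c(w)<\infty$.
\end{itemize}
For instance, (A2) holds if $u^i\in\LL^{\alpha,2,f}$ for some $\alpha>1$. The weights $(k+1)\log^{1+\varepsilon}(k+2)$, $\varepsilon>0$, are also allowed.

\begin{theorem}\label{T1}
Assume (A1) and (A2), and let $F\in C^2(\R^d)$. As $|\pi|\to0$, the sums
\[
\Sigma^\pi_t=\sum_j\partial_iF(Y_{t_j})\,\Delta_j^tV^i
\]
converge uniformly in $t$, in probability, to a process denoted by $\int_0^t\partial_iF(Y_{s-})\,d^-V^i_s$. With probability one, for all $t\in[0,T]$,
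\begin{align}
F(Y_t)={}&F(Y_0)+\int_{(0,t]}\partial_iF(Y_{s-})\,dA^i_s+\int_0^t\partial_iF(Y_{s-})\,d^-V^i_s\nonumber\\
&+\frac{\sigma^2}2\int_0^t\partial_i\partial_lF(Y_s)\,u^i(s,0)u^l(s,0)\,ds\nonumber\\
&+\sum_{0<s\le t}\bigl(F(Y_s)-F(Y_{s-})-\partial_iF(Y_{s-})\Delta Y^i_s\bigr),\label{ito}
\end{align}
and the last series converges absolutely.
\end{theorem}

\noindent\textbf{Remark.} As in \cite{Fo}, for $d>1$ the convergence is asserted only for the sum over $i$.
\medskip

\begin{proof}
By localization we may assume that $u^i\in\LL^w$. By Proposition \ref{Ppath}, any sequence of partitions with vanishing mesh has a subsequence along which $Q^\pi(V)\to[V]$ uniformly, almost surely. It suffices to argue along such a subsequence, on a fixed path. All limits below are uniform in $t$.

\step1 Put $\bar\pi(s)=t_{j+1}$ for $s\in(t_j,t_{j+1}]$. For a real c\`adl\`ag function $y$,
\[
\sum_j\Delta_j^ty\,\Delta_j^tA=\int_{(0,t]}(y_{\bar\pi(s)\wedge t}-y_{\pi(s)})\,dA_s\longrightarrow\sum_{s\le t}\Delta y_s\Delta A_s .
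\]
Indeed, the integrand is bounded and, for each $s$, tends to $\Delta y_s$ uniformly in $t\ge s$. Hence $Q^\pi_t(Y)$ converges to $[Y]_t=\sigma^2\int_0^tu(s,0)^{\otimes2}ds+\sum_{s\le t}(\Delta Y_s)^{\otimes2}$. Let $K$ be a finite bound for $\tr Q_t^\pi(Y)$ along the subsequence. Dominated convergence also gives
\[
\sum_j\partial_iF(Y_{t_j})\Delta_j^tA^i\longrightarrow\int_{(0,t]}\partial_iF(Y_{s-})\,dA_s^i .
\]

\step2 For every real c\`adl\`ag function $f$,
\[
\sum_jf_{t_j}(\Delta_j^tY)^{\otimes2}\longrightarrow\int_{(0,t]}f_{s-}\,d[Y]_s .
\]
For $f=1_{[a,T]}$ the left side is $Q_t^\pi(Y)-Q^\pi_{t\wedge a'}(Y)$, where $a'$ is the first point of $\pi$ in $[a,T]$. In this case the claim follows from Step 1 and the right continuity of $[Y]$. Linear combinations of these indicators are uniformly dense among c\`adl\`ag functions, and both sides are bounded by $K\|f\|_\infty$. This proves the claim.

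\step3 Let $\rho(y,y')$ be the difference between $F(y')$ and its second order Taylor polynomial at $y$. On a ball containing the path, $|\rho(y,y')|\le\omega(|y'-y|)|y'-y|^2$, with $\omega$ nondecreasing and $\omega(0+)=0$.

Fix $\varepsilon>0$. In $\sum_j\rho(Y_{t_j\wedge t},Y_{t_{j+1}\wedge t})$, consider first the intervals $(t_j,t_{j+1}]$ that contain one of the finitely many jumps of $Y$ larger than $\varepsilon$. Their contribution converges to the sum of $\rho(Y_{s-},Y_s)$ over those jumps up to time $t$. For fine partitions, $Y$ oscillates by at most $2\varepsilon$ on each of the other intervals, so these contribute at most $K\omega(2\varepsilon)$. The jumps not exceeding $\varepsilon$ contribute at most $K\omega(\varepsilon)$ to $\sum_s|\rho(Y_{s-},Y_s)|$. Letting $\varepsilon\downarrow0$, we get
\[
\sum_j\rho(Y_{t_j\wedge t},Y_{t_{j+1}\wedge t})\longrightarrow\sum_{s\le t}\rho(Y_{s-},Y_s).
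\]

Finally, expand each term of $F(Y_t)-F(Y_0)=\sum_j\Delta_j^tF(Y)$ to second order, and use Steps 1--3 with $f=\partial_i\partial_lF(Y)$. All the resulting sums other than $\Sigma_t^\pi$ converge. Hence so does $\Sigma_t^\pi$, and the limits satisfy (\ref{ito}). The series in (\ref{ito}) is dominated by a multiple of $\sum_s|\Delta Y_s|^2\le K$.
\end{proof}

To express the forward integral through $\delta$ we add one more hypothesis.
\begin{itemize}
\item[(A3)] $u^i\in\LL^w$, $\|A\|_{\rm var}\in L^2(\Omega)$, and $Y$ has a trace $D^-Y$.
\end{itemize}

\begin{theorem}\label{T2}
Assume (A1)--(A3), and let $F\in C^2(\R^d)$ have bounded second derivatives. Then, for each $t\in[0,T]$, the field
\[
g(s,x)=1_{(0,t]}(s)\,\partial_iF\bigl(Y_{s-}+xD^-Y(s,x)\bigr)\,u^i(s,x)
\]
belongs to $\Dom_1\delta$, and (\ref{ito}) holds with
\begin{equation}\label{sko}
\int_0^t\partial_iF(Y_{s-})\,d^-V^i_s=\delta(g)+\int_{(0,t]\times S}u^i(z)\,\Lambda_x(\partial_iF)\bigl(Y_{s-},D^-Y(z)\bigr)\,d\mu(z).
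\end{equation}
\end{theorem}
\begin{proof}
Take a sequence of partitions that contain $t$ and whose mesh tends to zero. Apply Lemma \ref{Lprod} with $G=Y_{t_j}$, $\phi=\partial_iF$ and $v=u^i1_{(t_j,t_{j+1}]}$. Summing, we obtain
\begin{equation}\label{riem}
\Sigma_t^\pi=\delta(g^\pi)+\int_{(0,t]\times S}u^i\,\Lambda_x(\partial_iF)(Y_{\pi(s)},D^\pi Y)\,d\mu ,
\end{equation}
where $g^\pi=1_{(0,t]}\partial_iF(Y_{\pi(s)}+xD^\pi Y)u^i$.

\step1 By (\ref{doob}) and (A3), $Y^*=\sup_s|Y_s|$ is square integrable. Since $\mu$ is finite, $Y_{\pi(s)}\to Y_{s-}$ in $L^2(P\otimes\mu)$. Therefore
\[
\frac{|g^\pi-g|}{1+|x|}\le C\bigl(|Y_{\pi(s)}-Y_{s-}|+|D^\pi Y-D^-Y|\bigr)|u|\longrightarrow0\quad\text{in }L^1(P\otimes\mu).
\]
The fields $\Lambda_x(\partial_iF)(Y_{\pi(s)},D^\pi Y)$ converge in measure and are bounded by $C|D^\pi Y|$, so they converge in $L^2(P\otimes\mu)$. Hence the last term of (\ref{riem}) tends to the last term of (\ref{sko}) in $L^1(\Omega)$.

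\step2 Taylor's formula gives
\[
|\Sigma_t^\pi|\le|F(Y_t)-F(Y_0)|+C(1+Y^*)\|A\|_{\rm var}+C\|A\|_{\rm var}^2+C\tr Q_T^\pi(V).
\]
The first three terms are integrable, and the last one converges in $L^1(\Omega)$ by Proposition \ref{Ppath}. So the variables $\Sigma_t^\pi$ are uniformly integrable, and by Theorem \ref{T1} they converge in $L^1(\Omega)$.

It now follows from (\ref{riem}) that $\delta(g^\pi)$ converges in $L^1(\Omega)$. Passing to the limit in (\ref{dual}) shows that $g\in\Dom_1\delta$ and that (\ref{sko}) holds.
\end{proof}

The next statement involves only the coefficients, and applies to every L\'evy process. Let $T_1<T_2<\cdots$ be the times of the large jumps, and let $\Omega_n\in\cG$ be the event that there are at most $n$ of them, all of modulus at most $n$. Then $\Omega_n\uparrow\Omega$ almost surely.

\begin{corollary}\label{C1}
Let
\[
Y_t=Y_0+\int_0^ta_s\,ds+V_t(u)+\sum_{T_j\le t}\zeta_j\,\Delta X_{T_j},
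\]
where $Y_0,\zeta_j\in(\DD^{1,2})^d$, $a$ satisfies (\ref{drift}), and $u\in(\LL^{2,2,f})^d$. Then (\ref{ito}) and (\ref{sko}) hold for every $F\in C^2(\R^d)$ with bounded second derivatives. Here, on $\Omega_n$, $D^-Y$ and $\delta(g)$ stand for $D^-(1_{\Omega_n}Y)$ and $\delta(1_{\Omega_n}g)$. If all the $\zeta_j$ vanish, this localization is not needed.
\end{corollary}
\begin{proof}
Bounded $\cG$-measurable factors commute with $D$, and hence with $D^-$ and $\delta$, so the definitions are consistent. By Lemma \ref{Ltrace}, the process $1_{\Omega_n}Y$ satisfies (A1)--(A3). So does $Y$ itself if the $\zeta_j$ vanish. We conclude by Theorem \ref{T2}.
\end{proof}

\noindent\textbf{Remark.} Let us check that Theorem 3.1 of \cite{ALV} is a particular case. Take $S=\R$ and normalize $\sigma=1$. Denote by $b$, $a$, $v_1$ and $v_2$ the Brownian integrand, the drift, and the integrands on $\{|x|>1\}$ and $\{0<|x|\le1\}$ of the process considered there. Put $v_m^+=v_m+xD^-v_m$, with $D^-v_m$ as in \cite{ALV}. By Corollary 2.9 of that paper, the process is $A+V(u)$ with
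\begin{align*}
u&=b1_{\{x=0\}}+v_2^+1_{\{0<|x|\le1\}},\\
A_t&=Y_0+\int_0^t\Bigl(a_s+\int_{\{0<|x|\le1\}}x^2D^-v_2\,d\nu\Bigr)ds+B_t,\\
B_t&=\int_{(0,t]\times\{|x|>1\}}xv_1\,dJ=V_t(v_1^+1_{\{|x|>1\}})+\int_0^t\int_{\{|x|>1\}}xv_1^+\,d\nu\,ds .
\end{align*}
Hypotheses (H1)--(H5) of \cite{ALV} give $Y_0\in\DD^{1,2}$, $u,v_1^+\in\LL_F\subset\LL^{2,2,f}$, condition (\ref{drift}) for both drifts, and $\|A\|_{\rm var}\in L^2(\Omega)$. So (A1)--(A3) hold by Lemma \ref{Ltrace}. The product rule
\[
D^-(\partial_iF(Y)v_2^i)=\partial_iF(Y)D^-v_2^i+(v_2^+)^i\Lambda_x(\partial_iF)(Y,D^-Y)
\]
(Step 2 of the proof in \cite{ALV}) turns (\ref{ito}) and (\ref{sko}) into the formula stated there.

Under the almost sure bounds of \cite{ALV}, and for $F\in C_b^2$, we also recover $g\in\Dom\delta$. Indeed, $g$ is square integrable, and the series in (\ref{ito}) is at most $C\int(x^2\wedge|x|)dJ$. Since $x\Lambda_x(\partial_iF)$ is bounded, the last integrand in (\ref{sko}) is at most
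\[
C|b||D^-Y|1_{\{x=0\}}+C\bigl(|D^-Y|+|D^-v_2|\bigr)1_{\{0<|x|\le1\}} .
\]
Thus every term other than $\delta(g)$ is in $L^2(\Omega)$, and hence so is $\delta(g)$. Note finally that the continuity of the Brownian integral, assumed in (H2), always holds by Proposition \ref{Ppath}.

\section{Optimality of the hypotheses}

We use two ways of writing a variable $G$ with deterministic kernel as a Skorohod integral. First, let $EG=0$ and put $c_n=\sum_{k<n}1/w_k$. The field with components $u_k=\widehat G1_{\{|\gamma|>k\}}/(w_kc_{|\gamma|})$ satisfies
\begin{equation}\label{rep1}
\delta(u)=G,\qquad\|u\|_w^2=\int_{\{|\gamma|\ge1\}}\frac{\widehat G^2}{c_{|\gamma|}}\,d\gamma .
\end{equation}
Second, let $\tau=T/2$, and let $N_1(\gamma)$ and $N_2(\gamma)$ count the points of $\gamma$ with times in $(0,\tau]$ and in $(\tau,T]$. If $\widehat G=0$ on $\{N_1=0\}$, let $UG$ be the field with components $\widehat G1_{\{s_k\le\tau\}}/N_1$. It vanishes after $\tau$, and
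\begin{equation}\label{rep2}
V_t(UG)=G\quad\text{for }t\ge\tau,\qquad\|UG\|_w^2\le\int_{\{N_1\ge1\}}\frac{w_{N_1+N_2}}{N_1}\,\widehat G^2d\gamma .
\end{equation}

\begin{proposition}\label{P3}
Assume that $\mu\ne0$, and let $w$ be a weight.
\begin{itemize}
\item[i)] $\LL^w\subset\Dom\delta$ if and only if $c(w)<\infty$. In that case the best constant in (\ref{doob}) lies between $c(w)$ and $4e\,c(w)$.
\item[ii)] Let $c(w)<\infty$. Then $V(u)$ has a trace for every $u\in\LL^w$ if and only if $\inf_kw_k/(k+1)^2>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Both conditions are sufficient, by (\ref{CS}) and Lemma \ref{Ltrace}.

i) For $G\ne0$ in the $n$th chaos, (\ref{rep1}) gives $E\delta(u)^2=c_n\|u\|_w^2$, and $c_n\uparrow c(w)$. If $\LL^w\subset\Dom\delta$, then $\delta$ is bounded on $\LL^w$ by the closed graph theorem. Both claims follow.

ii) If the infimum is zero, there are $n_1<n_2<\cdots$ with $w_{2n_j}\le2^{-j}n_j^2$. In particular $\sum_j1/n_j<\infty$. Let $G=\sum_jG_j$, where $\widehat G_j$ is a multiple of $1_{\{N_1=N_2=n_j\}}$ and $EG_j^2=1/n_j$. By (\ref{rep2}), $UG\in\LL^w$. But $\int N_2\widehat G^2d\gamma=\infty$, so $D^\pi V(UG)$ is not square integrable for any partition containing $\tau$.
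\end{proof}

When $X$ is compound Poisson with drift, the integrals can be defined path by path, with no regularity at all. The next result shows that in every other case the two obstructions go beyond a lack of square integrability.

\begin{theorem}\label{T4}
Assume that $\sigma>0$ or $\nu(\R)=\infty$, and let $w$ be a weight.
\begin{itemize}
\item[i)] If $c(w)=\infty$, there are fields $u^n\in\Dom\delta$ with $\|u^n\|_w\to0$ such that $\delta(u^n)$ does not tend to zero in probability. This applies to $\LL^{1,2,f}$.
\item[ii)] Let $c(w)<\infty$, and suppose that $\LL^w$ strictly contains $\LL^{2,2,f}$, that is, $w_k/(k+1)^2$ is bounded and has infimum zero. Then there are $u\in(\LL^w)^2$ and $F\in C_b^\infty(\R^2)$ such that, for $Y=V(u)$ and $t=T$, the right side of (\ref{sko}) is undefined.

More precisely, if $\sigma>0$, then $u$ is carried by $\{x=0\}$ and $\partial_iF(Y)u^i\notin\Dom_1\delta$. If $\sigma=0$, the last integral in (\ref{sko}), with $D^-Y$ computed as a pathwise limit of difference quotients, diverges almost surely.
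\end{itemize}
\end{theorem}
\begin{proof}
\step1 For an integer $L\ge2$ we define two independent centred variables $\eta_1,\eta_2$, bounded by $2$, which depend on the noise before and after $\tau$, respectively. If $\sigma>0$, we take
\[
\eta_m=\sin(\sqrt L\,\xi_m),\qquad\xi_1=W_\tau/\sqrt\tau,\quad\xi_2=(W_T-W_\tau)/\sqrt\tau .
\]
If $\sigma=0$, we take
\[
\eta_m=(-1)^{J(C_m)}-e^{-L/2},
\]
where $C_1\subset(0,\tau]\times(S\setminus\{0\})$ and $C_2\subset(\tau,T]\times(S\setminus\{0\})$ have $ds\,d\nu$-measure $L/4$. Such sets exist because this measure is $\sigma$-finite, nonatomic and infinite on both halves.

In both cases the $n$th chaos of $\eta_m$ has squared norm at most $e^{-L}L^n/n!$. In the first case this follows from the Hermite expansion of $e^{i\sqrt L\xi_m}$. In the second, the kernel of $(-1)^{J(C_m)}$ is $e^{-L/2}\prod_{z\in\gamma}(-2/x)1_{C_m}(z)$. Below, $P_1$ and $P_2$ are independent Poisson variables with mean $L$.

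\step2 We prove i). Apply (\ref{rep1}) to $G=\eta_1$. Since $c_n\to\infty$, we get $\|u\|_w^2\le E[1/c_{P_1};P_1\ge1]\to0$ as $L\to\infty$. On the other hand, $|\eta_1|\le2$ and $E\eta_1^2$ tends to $1/2$ or to $1$. So $\delta(u)=\eta_1$ does not tend to zero in probability.

\step3 We construct the example for ii). Put $P_0=P_1+P_2$. On $\{P_0>8L\}$ we have $w_{P_0}\le Ce^{P_0/2}\le Ce^{P_0-4L}$. Moreover $Ee^{P_0}=e^{2(e-1)L}$ and $E[1/P_1;P_1\ge1]\le2/L$. Hence (\ref{rep2}) yields
\[
\|U(\eta_1\eta_2)\|_w^2\le E\bigl[w_{P_0}/P_1;P_1\ge1\bigr]\le2w_{8L}/L+Ce^{-L/2}.
\]
By monotonicity, $\liminf_Lw_{8L}/L^2=0$. So we can choose integers $L_j=\lambda_j^2\ge2$ with $\lambda_{j+1}\ge2\lambda_j$, and corresponding variables $\eta_{m,j}$, such that $\|U(\eta_{1,j}\eta_{2,j})\|_w\le2^{-j}\lambda_j$. If $\sigma=0$, we take all the sets $C_{m,j}$ disjoint. Put
\[
G=\sum_{j\ge1}\frac j{\lambda_j}\,\eta_{1,j}\eta_{2,j},\qquad u^1=UG\in\LL^w .
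\]
On every path, $|G|\le K_0:=4\sum_jj/\lambda_j<\infty$. Let $F(y^1,y^2)=\phi(y^1)\arctan y^2$, where $\phi\in C_b^\infty(\R)$ is the identity on $[-K_0,K_0]$. The field $u^2$ will be deterministic and vanish up to time $\tau$. Thus $Y^2=0$ on $[0,\tau]$ and $Y^1=G$ on $[\tau,T]$. We write $\psi_s=(1+(Y^2_{s-})^2)^{-1}$.

\step4 Let $\sigma>0$ and $u^2=\sigma^{-1}1_{(\tau,T]\times\{0\}}$. Then $Y_s^2=W_s-W_\tau$ for $s\ge\tau$, and $g=\partial_iF(Y)u^i=G\psi_su^2$. Consider $H_j=\sin(\lambda_j\xi_1)\cos(\lambda_j\xi_2)\in\cT$. The variable $q=\tau^{-1/2}\int_\tau^T\psi_sds$ is positive and bounded, and $(q,\xi_2)$ is independent of $\xi_1$. Hence
\[
E\int_Zg\,DH_j\,d\mu=-\lambda_jE[qG\eta_{1,j}\eta_{2,j}]
=-\sum_{n\ge1}\frac{n\lambda_j}{\lambda_n}\,E[\eta_{1,n}\eta_{1,j}]\,E[q\eta_{2,n}\eta_{2,j}].
\]
For $n\ne j$ we have $|\lambda_n-\lambda_j|\ge\lambda_j/2$, so that $|E[\eta_{1,n}\eta_{1,j}]|\le e^{-\lambda_j^2/8}$. The sum of these terms therefore tends to zero as $j\to\infty$. By the Riemann--Lebesgue lemma, the term $n=j$ is equivalent to $jE[q]/4$. Thus the left side is unbounded, although $|H_j|\le1$. So (\ref{dual}) cannot hold with $\delta(g)\in L^1(\Omega)$.

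\step5 Let $\sigma=0$ and $u^2=\sum_j(j\lambda_jx)^{-1}1_{C_{2,j}}$. Then $\int(u^2)^2d\mu=\sum_j(4j^2)^{-1}<\infty$. For $z=(s,x)\in C_{2,j}$ and $\tau\le r<s$, adding the atom $z$ leaves $Y^2_r$ unchanged and changes $Y^1_r=G$ by
\[
-2j\lambda_j^{-1}\eta_{1,j}(-1)^{J(C_{2,j})}.
\]
Both values of $G$ lie in $[-K_0,K_0]$, and $u^1$ vanishes on $C_{2,j}$. So the part of the last integral in (\ref{sko}) that comes from $C_{2,j}$ has absolute value
\[
\frac{2|\eta_{1,j}|}{L_j}\int_{C_{2,j}}\psi_s\,ds\,d\nu\ \ge\ \frac14\inf_s\psi_s>0 .
\]
Here we used that $|\eta_{1,j}|\ge1/2$ and that $Y^2$ has bounded paths. Since the sets $C_{2,j}$ are disjoint, the integral diverges almost surely.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALV} E. Al\`os, J.A. Le\'on and J. Vives, An anticipating It\^o formula for L\'evy processes. arXiv:0808.0035 (2008).
\bibitem{AN1} E. Al\`os and D. Nualart, A maximal inequality for the Skorohod integral. In \emph{Stochastic Differential and Difference Equations}, Birkh\"auser, 1997.
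\bibitem{AN} E. Al\`os and D. Nualart, An extension of It\^o's formula for anticipating processes. \emph{J. Theoret. Probab.} 11 (1998), 493--514.
\bibitem{AL} S. Attal and J.M. Lindsay, Quantum stochastic calculus with maximal operator domains. \emph{Ann. Probab.} 32 (2004), 488--529.
\bibitem{DMOP} G. Di Nunno, T. Meyer-Brandis, B. {\O}ksendal and F. Proske, Malliavin calculus and anticipative It\^o formulae for L\'evy processes. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 8 (2005), 235--258.
\bibitem{DN} N.M. Duc and D. Nualart, Stochastic processes possessing a Skorohod integral representation. \emph{Stochastics Stochastics Rep.} 30 (1990), 47--60.
\bibitem{ET} K. Es-Sebaiy and C.A. Tudor, L\'evy processes and It\^o--Skorokhod integrals. \emph{Theory Stoch. Process.} 14 (2008), no.~2, 10--18.
\bibitem{Fo} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV} (1981), 143--150.
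\bibitem{Ito} K. It\^o, Spectral type of the shift transformation of differential processes with stationary increments. \emph{Trans. Amer. Math. Soc.} 81 (1956), 253--263.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{NP} D. Nualart and E. Pardoux, Stochastic calculus with anticipating integrands. \emph{Probab. Theory Related Fields} 78 (1988), 535--581.
\bibitem{NT} D. Nualart and M. Thieullen, Skorohod stochastic differential equations on random intervals. \emph{Stochastics Stochastics Rep.} 49 (1994), 149--167.
\bibitem{PT} G. Peccati and C.A. Tudor, Anticipating integrals and martingales on the Poisson space. arXiv:math/0504244 (2005).
\bibitem{Pi} G. Pisier, Riesz transforms: a simpler analytic proof of P.A. Meyer's inequality. \emph{S\'eminaire de Probabilit\'es XXII} (1988), 485--501.
\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.
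\bibitem{RV} F. Russo and P. Vallois, Forward, backward and symmetric stochastic integration. \emph{Probab. Theory Related Fields} 97 (1993), 403--421.
\bibitem{SUV} J.L. Sol\'e, F. Utzet and J. Vives, Canonical L\'evy process and Malliavin calculus. \emph{Stochastic Process. Appl.} 117 (2007), 165--187.
\bibitem{Tr} T. Trauthwein, Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782 (2022).
\bibitem{Tu} C.A. Tudor, Martingale-type stochastic calculus for anticipating integral processes. \emph{Bernoulli} 10 (2004), 313--325.
\end{thebibliography}

\end{document}
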